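\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}

\title{Nonlinear diffusion and geometry of domain:\\
the exact range of the curvature formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A substance enters an initially empty open set $\Om\subset\R^N$ according to
$\pa_tu=\Delta\phi(u)$, where $\phi$ is only continuous and nondecreasing. We
show that the formula of Magnanini and Sakaguchi for the short-time content of a
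ball touching $\pa\Om$ holds for every such $\phi$, as soon as $\pa\Om$ is twice
differentiable at the point of contact. The constant in the formula is finite if
and only if $\Phi(s)=\int_1^s\sigma^{-1}d\phi(\sigma)$ belongs to
$L^{(N+1)/4}(0,1)$, which is always so for $N\le3$. We also determine exactly
those $\phi$ for which the formula holds with some other function of time in
place of $t^{(N+1)/4}$.

For degenerate contact and arbitrary contact sets, we compare the content with
that of a one-dimensional profile. For analytic boundaries this gives the leading
term, where the earlier formula gives only the value $+\infty$.
\end{abstract}

{\footnotesize
\noindent{\bf Key words.} filtration equation, short-time asymptotics, boundary
layer, principal curvatures, degenerate contact.

\noindent{\bf AMS subject classifications.} Primary 35K55, 35K65, 35K67;
Secondary 35B40.\par}

\section{Introduction}

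Let $\Om$ be an open subset of $\R^N$, $N\ge2$, with nonempty boundary, and
suppose that
\begin{equation}\label{phi}
\phi\in C^0([0,1])\ \mbox{ is nondecreasing and }\ 0=\phi(0)<\phi(1).
\end{equation}
We study functions $u$ with values in $[0,1]$ that solve the initial-boundary
value problem
\begin{equation}\label{D}
\pa_tu=\Delta\phi(u)\ \mbox{ in }\Om\times(0,\infty),\quad
u=1\ \mbox{ on }\pa\Om\times(0,\infty),\quad u=0\ \mbox{ on }\Om\times\{0\},
\end{equation}
or the Cauchy problem
\begin{equation}\label{C}
\pa_tu=\Delta\phi(u)\ \mbox{ in }\R^N\times(0,\infty),\quad
u=\chi_{\R^N\setminus\Om}\ \mbox{ on }\R^N\times\{0\}.
\end{equation}
The equation is meant in the sense of distributions, and $t\mapsto u(\cdot,t)$ is
weakly-$*$ continuous in $L^\infty$ for $t\ge0$. Thus the function
\[
z(x,t)=\int_0^t\phi(u(x,\tau))\,d\tau
\]
satisfies $\Delta z(\cdot,t)=u(\cdot,t)-u(\cdot,0)$ and has a continuous
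representative. The boundary condition in \eqref{D} means that, for each $t>0$,
$z(x,t)\to t\phi(1)$ as $x\to y$ for all $y\in\pa\Om$ outside a polar set. This
notion includes the solutions considered in \cite{MS3}; see \cite{V} for the
general theory. Our statements hold for every solution, so uniqueness plays no
role.

Let $B=B_R(x_0)\subset\Om$ be a ball with $\overline B\cap\pa\Om=\{y_0\}$.
Magnanini and Sakaguchi \cite[Theorem 1.1]{MS3} proved that
\begin{equation}\label{formula}
\lim_{t\to0^+}t^{-\frac{N+1}4}\int_Bu(x,t)\,dx=c(\phi,N)\,\Pi^{-\frac12},
\qquad \Pi=\prod_{j=1}^{N-1}\Big(\frac1R-\kappa_j\Big),
\end{equation}
provided that $\phi\in C^2$, $0<\delta_1\le\phi'\le\delta_2$, and $\pa\Om$ is of
class $C^2$ near $y_0$. The $\kappa_j$ are the principal curvatures at $y_0$ for
the inner normal, and $\Pi^{-1/2}=+\infty$ if $\Pi=0$. They expressed the
expectation that \eqref{formula} extends to general diffusion equations. We
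settle this question for the class \eqref{phi}.

The answer is given in terms of the function
\[
\Phi(s)=-\int_s^1\frac{d\phi(\sigma)}\sigma\quad(0<s\le1),
\qquad\mbox{which satisfies }\int_0^1|\Phi|\,ds=\phi(1),
\]
and of a one-dimensional profile. There is a unique concave function
$q\in C^0([0,1])\cap C^1((0,1))$, positive in $(0,1)$, such that
\begin{equation}\label{q}
-2q''=\frac{d\phi}q\ \mbox{ in }(0,1),\quad q(0)=0,\quad
\begin{cases}q'(1^-)=0&\mbox{for problem \eqref{D}},\\
q(1)=0&\mbox{for problem \eqref{C}}\end{cases}
\end{equation}
(see the Appendix). We write $a_+=\max\{a,0\}$ and put
\[
X=2q',\qquad f(\xi)=|\{s\in(0,1):X(s)>\xi\}|,\qquad
\ga=\frac{N+1}2,\qquad b_N=\frac{2^\ga\omega_{N-1}}{N+1},
\]
where $\omega_{N-1}$ is the volume of the unit ball of $\R^{N-1}$. Then
$f(x_N/\sqrt t)$ solves the corresponding problem for $\Om=\{x_N>0\}$.

We say that $\pa\Om$ is \emph{twice differentiable at $y_0$} if there are numbers
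$\kappa_j$ and orthonormal coordinates, with $y_0=0$ and $x_0=Re_N$, such that
for every $\eta>0$
\[
G_\eta\subset\Om\subset G_{-\eta}\ \mbox{ near }0,\qquad\mbox{where }\
G_\eta=\Big\{x_N>\frac12\sum_{j=1}^{N-1}(\kappa_j+\eta)x_j^2\Big\}.
\]
Necessarily $\kappa_j\le1/R$. The boundary need not be a graph near $y_0$.

\begin{theorem}\label{th1}
Assume \eqref{phi} and let $u$ solve \eqref{D} or \eqref{C}. Let
$B=B_R(x_0)\subset\Om$ satisfy $\overline B\cap\pa\Om=\{y_0\}$, and let $\pa\Om$
be twice differentiable at $y_0$. Then \eqref{formula} holds with
\[
c(\phi,N)=b_N\int_0^1X_+^\ga\,ds\in(0,+\infty].
\]
This constant is finite if and only if $\Phi\in L^{(N+1)/4}(0,1)$. In particular,
it is finite for every $\phi$ when $N\le3$.
\end{theorem}

When $c(\phi,N)=+\infty$, the curvatures may still appear at another rate in
time. The next theorem says exactly when they do.

\begin{theorem}\label{th2}
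Fix $N$, a function $\phi$ satisfying \eqref{phi}, and one of the problems
\eqref{D}, \eqref{C}. There is a positive function $\Theta$ such that
\begin{equation}\label{gauge}
\lim_{t\to0^+}\frac1{\Theta(t)}\int_Bu(x,t)\,dx=\Pi^{-\frac12}
\end{equation}
for all $\Om$, $B$ and $u$ as in Theorem \ref{th1} if and only if
\begin{equation}\label{cond}
s\,|\Phi(s)|^{\frac{N+1}4}=o\Big(\int_s^1|\Phi|^{\frac{N+1}4}d\sigma\Big)
\quad\mbox{as }s\to0^+.
\end{equation}
If \eqref{cond} holds, one can take
\begin{equation}\label{Theta}
\Theta(t)=b_N\int_0^1\min\{1,\sqrt t\,X_+\}^\ga\,ds.
\end{equation}
If it fails, no $\Theta$ works even for the two balls of radii $1$ and $2$ in a
half-space.
\end{theorem}

\begin{remark}\label{powers}
Let $\phi(s)=s^m$ with $m>0$, and let $m_*=\frac{N-3}{N+1}$. Then
$c(\phi,N)<\infty$ if and only if $m>m_*$, and \eqref{cond} holds if and only if
$m\ge m_*$. For $m=m_*$, formula \eqref{gauge} holds for both problems with
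\begin{equation}\label{log}
\Theta(t)=2^{\frac{N-3}2}\omega_{N-1}
\Big[\frac{(N-1)(N-3)}{N+1}\Big]^{\frac{N+1}4}\,t^{\frac{N+1}4}\log\frac1t .
\end{equation}
\end{remark}

Next, we allow any order of contact and any contact set. Put
$d(x)=\mathrm{dist}(x,\R^N\setminus\Om)$ and
\begin{gather*}
V(r)=|\{x\in B:d(x)<r\}|,\qquad
I(t)=\int_Bf\Big(\frac{d(x)}{\sqrt t}\Big)dx=\int_0^1V(\sqrt t\,X(s))\,ds,\\
E(t)=\int_0^1\big(t|\Phi(s)|-1\big)_+\,ds .
\end{gather*}
The error term $E(t)$ vanishes for small $t$ if $\Phi$ is bounded, equals
$te^{-1/t}$ for the heat equation, and has order $t^{1/(1-m)}$ for
$\phi(s)=s^m$, $m<1$.

\begin{theorem}\label{th3}
Assume \eqref{phi} and let $u$ solve \eqref{D} or \eqref{C}. Let $B\subset\Om$ be
a ball with $\overline B\cap\pa\Om\ne\emptyset$, and let $\Om$ be of class
$C^{1,\alpha}$, $\alpha>0$, near $\overline B\cap\pa\Om$. Then for each
$\ep\in(0,1)$ there is $C>0$ such that, for all small $t>0$,
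\begin{equation}\label{two}
(1-\ep)I((1-\ep)t)-E(Ct)\le\int_Bu(x,t)\,dx\le(1+\ep)I((1+\ep)t)+E(Ct).
\end{equation}
The terms $E(Ct)$ can be omitted if \eqref{cond} holds and $\pa\Om$ is twice
differentiable at one point of contact.
\end{theorem}

The factors $1\pm\ep$ in the argument of $I$ cannot be dropped in general; see
Example \ref{ex}. They are harmless when $V$ behaves regularly.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{th3}, suppose that
$V(r)\sim Ar^\beta(\log\frac1r)^k$ as $r\to0^+$, with $A>0$ and $k\ge0$, and that
$\Phi\in L^{\beta/2}(0,1)$. Then
\[
\lim_{t\to0^+}\frac1{V(\sqrt t)}\int_Bu(x,t)\,dx=\int_0^1X_+^\beta\,ds\in(0,\infty).
\]
If $\pa\Om$ is real analytic near the contact set, then $V$ always has this form,
with a rational $\beta\in[1,\ga]$ and an integer $k$.
\end{corollary}

Formula \eqref{formula} first appeared in \cite{MS1}, for the heat equation and
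for degenerate equations with bounded $\Phi$. After \cite{MS3}, Sakaguchi
\cite{S1} proved it for $\phi(s)=s^m$ with $\max\{0,m_*\}<m<1$, and noticed that
the constant becomes infinite at $m=m_*$. Versions for the game-theoretic
$p$-Laplacian and for the heat equation with variable boundary values are in
\cite{BM} and \cite{BMM}. A formula for the mean curvature, for a subclass of the
uniformly parabolic equations, is in \cite{S2}. In these works the boundary is of
class $C^2$ near the point concerned, and no rate is obtained when $\Pi=0$.
Theorem \ref{th1} covers in one statement the nonlinearities of
\cite{MS1,MS3,S1}, laws such as $s\log(e/s)$ and $s/\log(e/s)$, and Stefan
problems in enthalpy form. We do not treat the $p$-Laplacian, the variable data,
or the integrals of powers of $u$ which are also studied in \cite{S1}. We do not
know whether Theorem \ref{th3} holds for $C^1$ boundaries.

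Barriers of self-similar form, and comparison with inner and outer smooth
domains, come from \cite{MS1,MS3}. In \cite{MS3,S1} the barriers are compared
with $u$ at a fixed distance from $\pa\Om$ by means of its precise interior
asymptotics: the Varadhan-type formula of \cite{MS2}, or boundary blow-up
solutions. We avoid this step by comparing in $L^1$, so that it is enough to bound
the mismatch by $E(Ct)$. We also replace the distance in the barriers by sub- and
superharmonic functions, so that no derivative of $\phi$ has to be controlled.
The link between similarity solutions and the singular equation in \eqref{q} is
classical, see \cite{BG}; see also \cite{AP,P} for similarity solutions.

Section \ref{s2} describes the boundary layer. Theorems \ref{th1} and \ref{th2}
are proved in Section \ref{s3}, and degenerate contact is the subject of Section
\ref{s4}. The Appendix contains the facts on the profile and a local comparison
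principle (Theorem \ref{kato}).

\section{Short-time asymptotic profile near the boundary}\label{s2}

Positive constants denoted by $C$ or $c$ do not depend on $t$. Since $E$ is convex
and $E(0)=0$, we have $CE(t)\le E(Ct)$ for $C\ge1$. We set $Z=2|\Phi|^{1/2}$. In
the Appendix we show that
\begin{equation}\label{XZ}
X_+(s)\le Z(s)\le\frac Cs\int_0^sX_+\,d\sigma\qquad(0<s<1).
\end{equation}

\begin{lemma}\label{interior}
Let $u$ solve $\pa_tu=\Delta\phi(u)$ in $U\times(0,\infty)$, where $U$ is open,
and let $K\subset U$ be compact.

{\rm(i)} If $u(\cdot,0)=0$ in $U$, then
$\max_Kz(\cdot,t)+\int_Ku(x,t)\,dx\le E(Ct)$ for all $t>0$.

{\rm(ii)} If $u(\cdot,0)=1$ in $U$ and $0\le s<1$, then
$\int_K(\phi(s)-\phi(u(x,t)))_+dx=O(t^k)$ as $t\to0^+$, for every $k\ge0$.
\end{lemma}

\begin{proof}
(i) We have $\Delta z=u$ and $\pa_tz=\phi(\Delta z)$. By elliptic regularity,
$z\in W^{2,1}_{p,loc}$ for every $p<\infty$. For $\ell,t\ge0$ put
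\[
z_1(\ell,t)=\frac12\int_0^1\big(\sqrt t\,Z(s)-\ell\big)_+^2ds .
\]
Let $\ell,t>0$. Then $\pa_\ell^2z_1=\sigma:=|\{\sqrt tZ>\ell\}|$, and
$|\Phi(\sigma)|=\ell^2/4t$ if $\sigma>0$. Hence
\[
2\phi(1)\ge\pa_tz_1\ge\frac1{4t}\int_0^1(tZ^2-\ell^2)_+ds
=\int_0^\sigma\!\!\int_s^\sigma\frac{d\phi(s')}{s'}\,ds=\phi(\pa_\ell^2z_1).
\]
Also $z_1(0,t)=2t\phi(1)$ and $z_1(\ell,t)\le\frac12\ell^2E(4t/\ell^2)$.

Take the origin at a point of $K$, with $Q=[-a,a]^N\subset U$ and $a$ independent
of that point. Define
\[
\bar z(x,t)=\frac1{2N}\sum_{i=1}^N\sum_\pm z_1(a\pm x_i,2Nt).
\]
Then $\Delta\bar z$ is the average of $2N$ numbers $\sigma_{i,\pm}\in[0,1]$, and
$\pa_t\bar z\ge\sum\phi(\sigma_{i,\pm})\ge\phi(\Delta\bar z)$. Moreover
$\bar z\ge z$ on $\pa Q$ and at $t=0$.

Let $y=z-\bar z$ and $\ep>0$. By uniform continuity there is $L>0$ with
$\phi(s)-\phi(s')\le\ep+L(s-s')$ for $s\ge s'$. Since $|\Delta y|\le1$, we get
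$\pa_ty-A\Delta y\le\ep$ a.e., where $A=L$ on $\{\Delta y>0\}$ and $A=\ep$
elsewhere. The maximum principle holds for continuous $W^{2,1}_{N+1,loc}$
subsolutions of uniformly parabolic equations with measurable coefficients
(Krylov; see \cite[Theorem 7.1]{L}). It gives $y\le\ep t$. Therefore
$z(0,t)\le z_1(a,2Nt)\le E(Ct)$. The bound for $\int_Ku$ follows by testing
$u=\Delta z$ with a cut-off function.

(ii) We use induction on $k$, for all $K$ and $s$ at once; the case $k=0$ is
trivial. Let $s<s'<1$ and let $K'\subset U$ be a compact neighborhood of $K$.
Theorem \ref{kato}, with $h=s'-u$ and $g=\phi(s')-\phi(u)$, yields
\[
\int_K(\phi(s)-\phi(u))_+dx\le\frac{\phi(1)}{s'-s}\int_K(s'-u)_+dx
\le C\int_0^t\!\!\int_{K'}(\phi(s')-\phi(u))_+dx\,d\tau .
\]
This raises $k$ by one.
\end{proof}

We describe the barriers through their level sets. Let $0<s_1\le1$, and let $J$ be
absolutely continuous on $[0,s_1]$ and positive in $(0,s_1)$. Let $\tilde X$
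satisfy $-d\tilde X=d\phi/J$ in $(0,s_1)$, and put
\[
\xi_0=\tilde X(0^+),\quad\xi_1=\tilde X(s_1^-),\quad
F(\xi)=|\{s\in(0,s_1):\tilde X(s)>\xi\}|,\quad v=\phi(F).
\]
In the Appendix we check that $v$ is Lipschitz and that, for every constant $p$,
\begin{equation}\label{Lp}
\mathcal L_p:=-\tfrac12\xi F'-pv''
=\int_0^{s_1}\!\big(\tfrac12\tilde X-pJ'\big)\delta_{\tilde X(s)}\,ds
-pJ(0)\delta_{\xi_0}+pJ(s_1)\delta_{\xi_1}.
\end{equation}
Here $\delta_\xi$ is the Dirac mass at $\xi$. If $\xi_0$ or $\xi_1$ is infinite,
the coefficient in front of it is zero. If $\rho(x)$ is smooth and has no critical
points, then $w=F(\rho/\sqrt t)$ satisfies, in the sense of distributions,
\begin{equation}\label{op}
t\,\{\pa_tw-\Delta\phi(w)\}=\mathcal L_{|\nabla\rho|^2}(\xi)
+\sqrt t\,|v'(\xi)|\,\Delta\rho,\qquad\xi=\rho/\sqrt t .
\end{equation}
With $J=q$, $\tilde X=X$ and $\rho=x_N$, this shows that $f(x_N/\sqrt t)$ is a
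solution for the half-space. In the case \eqref{D}, note that $\xi_1=0$ and
$v(0)=\phi(1)$.

For $\La\in(0,\infty]$ let $f_\La=f\chi_{(-\infty,\La)}$. This is the distribution
function of $\min\{X,\La\}$.

\begin{lemma}\label{barriers}
For every $\La\in(0,\infty]$ and every small $\ep>0$ there are nonincreasing
functions $F^\pm:\R\to[0,1]$ with the following properties.

{\rm(a)} $F^+(\xi)=f(\xi-3\ep)$ and $f_\La(\xi+4\ep)\le F^-(\xi)\le f(\xi)$ for
$\xi\ge0$.

{\rm(b)} $F^+=1$ near $-\infty$, and $F^-=0$ near $+\infty$ if $\La<\infty$. For
problem \eqref{D}, $F^+=1$ on $(-\infty,3\ep)$. For problem \eqref{C},
$\sup F^-<1$.

{\rm(c)} Let $\theta>0$ be small enough, let $e$ be a unit vector, and let
$\rho^\pm$ be Lipschitz functions on an open set such that
\begin{equation}\label{rho}
\pm\Delta\rho^\pm\ge0,\qquad|(1\pm\theta)\nabla\rho^\pm-e|\le\theta .
\end{equation}
Then $w^\pm=F^\pm(\rho^\pm/\sqrt t)$ satisfy
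$\pm\{\pa_tw^\pm-\Delta\phi(w^\pm)\}\ge0$. For problem \eqref{D}, the inequality
for $w^-$ is claimed only where $\rho^->0$.
\end{lemma}

\begin{proof}
For problem \eqref{D} let $s_0=1$ and $X(s_0)=0$. For problem \eqref{C} fix
$s_0\in(0,1)$ with $X(s_0)<0$, and let $3\ep<|X(s_0)|$. With $0\le\mu\le\ep$, set
\begin{gather*}
J^+=q+\ep(s-s_0)_+,\qquad J^-=q+\mu(s_0-s)_+-\ep(s-s_0)_+,\\
X^\pm(s)=X(s_0)\pm3\ep+\int_s^{s_0}\frac{d\phi}{J^\pm}.
\end{gather*}
We take $s_1=1$, except for $J^-$ in problem \eqref{C}, where $s_1$ is the zero of
$J^-$ in $(s_0,1)$. Let $F^\pm$ be the functions $F$ associated with $J^\pm$ and
$X^\pm$.

Comparing $J^\pm$ with $q$ on both sides of $s_0$, we find
\[
X^+\ge X+3\ep,\qquad X^-\le X-3\ep.
\]
On $(0,s_0]$ the first inequality is an equality, and so is the second if $\mu=0$.
If $\La=\infty$ we take $\mu=0$. If $\La<\infty$ we take $\mu>0$ so small that
$X^-\ge\min\{X,\La\}-4\ep$ on $(0,s_0]$. This is possible because the functions
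$X^-$ are nonincreasing and converge to $X-3\ep$ locally uniformly in $(0,s_0]$ as
$\mu\to0$. For $\mu>0$, $X^-$ is bounded above, since $J^-(0)>0$. Likewise $X^+$
is bounded below, since $J^+(1)>0$. Now (a) and (b) follow.

To prove (c), choose $L>0$ such that $X^+\ge-L$ on $(0,1)$ and $X\ge-L$ on the
domain of $X^-$. For $p\le1$ close to $1$,
\[
2p(J^+)'\le p(X^+-\ep)\le X^++(1-p)L-p\ep\le X^+ .
\]
For $p\ge1$ close to $1$,
\[
2p(J^-)'\ge p(X-2\ep)\ge X-2\ep-(p-1)(L+2\ep)\ge X^- .
\]
As $J^+(0)=0$, \eqref{Lp} gives $\mathcal L_p\ge0$ for $F^+$. For $F^-$ it gives
$\mathcal L_p\le0$ on $\R$ in problem \eqref{C}, where $J^-(s_1)=0$, and on
$(0,\infty)$ in problem \eqref{D}, where $\xi_1=-3\ep$.

By \eqref{rho}, $|\nabla\rho^+|\le1\le|\nabla\rho^-|$, and both are close to $1$.
Since $\mathcal L_p$ is affine in $p$, \eqref{op} proves (c) for smooth
$\rho^\pm$. In general we mollify $\rho^\pm$, which preserves \eqref{rho}. The
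level sets of $\rho^\pm$ are null sets, so the corresponding barriers converge
almost everywhere.
\end{proof}

For an open set $G$ we write $d_G(x)=\mathrm{dist}(x,\R^N\setminus G)$.

\begin{theorem}\label{layer}
Let $u$ solve \eqref{D} or \eqref{C}. Let $G$ be an open set of class
$C^{1,\alpha}$ near a point $y\in\pa G$, and let $\ep\in(0,1)$ and
$\La\in(0,\infty]$. There are a ball $W$ centered at $y$ and $C>0$ such that the
following hold for small $t>0$.

{\rm(i)} If $G\subset\Om$ near $y$, then
\[
\int_{W\cap G}\Big[u(x,t)-f\Big((1-\ep)\frac{d_G}{\sqrt t}-\ep\Big)\Big]_+dx\le E(Ct).
\]

{\rm(ii)} If $\Om\subset G$ near $y$, then
\[
\int_{W\cap\Om}\Big[f_\La\Big((1+\ep)\frac{d_G}{\sqrt t}+\ep\Big)-u(x,t)\Big]_+dx
\le E(Ct)+Ct^N,
\]
and the term $E(Ct)$ can be omitted if $\La<\infty$.
\end{theorem}

\begin{proof}
We may assume that $\ep$ is small and $y=0$. Let $e$ be the inner normal of $G$ at
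$0$. Take $F^\pm$ and a small $\theta<\ep/4$ from Lemma \ref{barriers}, applied
with $\ep/4$.

\emph{Step 1: the functions $\rho^\pm$.} The Green function of a bounded
$C^{1,\alpha}$ domain is $C^1$ up to the boundary, and its normal derivative does
not vanish \cite{W}. Hence, near $0$, there are harmonic functions $H_1>0$ in $G$
and $H_2<0$ outside $\overline G$ which are $C^1$ up to $\pa G$, vanish there, and
satisfy $\nabla H_i(0)=e$. Let $H^\pm=H_1$ in $G$ and $H^\pm=(1\mp\theta/2)H_2$
elsewhere. Near $0$ we have $|\nabla H^\pm-e|\le2\theta/3$, and the jump of the
normal derivative gives $\pm\Delta H^\pm\ge0$. For small $a>0$, define in
$U=B_{4a}(0)$
\[
k^\pm=H^\pm\mp(|x|-a)_+^2,\qquad
\rho^\pm=\frac{k^\pm\pm4N(k^\pm)^2}{1\pm\theta}.
\]
Here $k^\pm=O(a)$, $\nabla k^\pm=\nabla H^\pm+O(a)$ and $\pm\Delta k^\pm\ge-2N$.
So the gradient condition in \eqref{rho} holds for small $a$, and
\[
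\pm(1\pm\theta)\Delta\rho^\pm
=(1\pm8Nk^\pm)(\pm\Delta k^\pm)+8N|\nabla k^\pm|^2\ge-4N+4N=0.
\]
Thus Lemma \ref{barriers}(c) applies to $w^\pm=F^\pm(\rho^\pm/\sqrt t)$. These
functions are continuous in $t$ with values in $L^1(U)$, and their initial values
are $F^\pm(-\infty)\chi_{\{\rho^\pm<0\}}$. Moreover
\[
\rho^+\le0\ \mbox{ in }U\setminus G,\qquad\rho^->0\ \mbox{ in }U\cap G.
\]
Since $H_1/d_G\to1$ at $0$, for small $a$ we also have $\rho^+\ge(1-\ep)d_G$ and
$\rho^-\le(1+\ep)d_G$ in $W\cap G$, where $W=B_a(0)$. By Lemma \ref{barriers}(a),
it suffices to estimate the integrals of $(u-w^+)_+$ and $(w^--u)_+$ over
$W\cap\Om$.

\emph{Step 2: comparison.} Take $h=u-w^+$ and $g=\phi(u)-\phi(w^+)$ in case (i).
Take $h=w^--u$ and $g=\phi(w^-)-\phi(u)$ in case (ii). Let
$Y=\int_0^tg_+\,d\tau$. Theorem \ref{kato} applies in $U$ for problem \eqref{C}
and in $U\cap\Om$ for problem \eqref{D}.

For problem \eqref{D}, Lemma \ref{barriers}(b) gives $Y\le C(\rho^+)_+^2$ in case
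(i), while $Y\le t\phi(1)-z$ in case (ii). So the last part of Theorem \ref{kato}
lets us extend $Y$ and $h_+$ by zero to $U$. For both problems, a cut-off function
now gives
\[
\int_{W\cap\Om}h_+(x,t)\,dx\le C\int_AY\,dx,\qquad A=\{2a\le|x|\le3a\}.
\]
On $A$ we have $k^+\le H^+-a^2$ and $k^-\ge H^-+a^2$.

In case (i), $A\cap\{H^+\ge a^2/2\}$ is a compact subset of $\Om$. There
$Y\le z\le E(Ct)$ by Lemma \ref{interior}(i). On the rest of $A$ we have
$\rho^+\le-c$, so that $w^+=1$ and $Y=0$ for small $t$.

In case (ii), on $A\cap\{H^->-a^2/2\}$ we have $\rho^-\ge c$. Hence
$Y\le\int_0^t\phi(f(c/\sqrt\tau))\,d\tau\le E(Ct)$ there, by Lemma
\ref{interior}(i) for the half-space solution. If $\La<\infty$, then $Y=0$ there
for small $t$. The rest of $A$ is a compact subset of $U\setminus\overline G$,
which does not meet $\Om$. On it, $Y=0$ for problem \eqref{D}. For problem
\eqref{C}, the integral of $Y$ over it is $O(t^N)$, by Lemma \ref{interior}(ii)
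with $s=\sup F^-<1$.
\end{proof}

\section{Short-time asymptotics and curvature}\label{s3}

We first translate the conditions on $\Phi$ into conditions on the profile. Put
\[
M(\La)=\int_0^1\min\{X_+,\La\}^\ga ds=\ga\int_0^\La\xi^{\ga-1}f(\xi)\,d\xi,
\]
so that the function \eqref{Theta} is $\Theta(t)=b_Nt^{\ga/2}M(t^{-1/2})$. The
proof of the next lemma uses standard arguments on slow variation \cite{BGT}.

\begin{lemma}\label{slow}
We have $X_+\in L^\ga(0,1)$ if and only if $\Phi\in L^{\ga/2}(0,1)$. Condition
\eqref{cond} is equivalent to
\begin{equation}\label{S}
\La^\ga f(\La)=o(M(\La))\quad\mbox{as }\La\to\infty .
\end{equation}
It holds if $X_+\in L^\ga(0,1)$. It implies, for every $\lambda>0$, that
$M(\lambda\La)\sim M(\La)$ as $\La\to\infty$ and $E(\lambda t)=o(\Theta(t))$ as
$t\to0^+$.
\end{lemma}

\begin{proof}
Let $f_*$, $M_*$ and $\eqref{S}_*$ denote $f$, $M$ and \eqref{S} with $Z$ in place
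of $X_+$. Clearly \eqref{S} holds if $X_+\in L^\ga$. It says that
$\La M'(\La)/M(\La)\to0$. Thus, for each $\eta>0$, it gives
$M(\xi)\le(\xi/\La)^\eta M(\La)$ whenever $\xi\ge\La$ and $\La$ is large. Hence
\eqref{S} implies $M(\lambda\La)\sim M(\La)$ and
\begin{equation}\label{tail}
\int_\La^\infty\xi^{p-1}f\,d\xi=o\big(\La^{p-\ga}M(\La)\big)\qquad(1\le p<\ga).
\end{equation}
The same holds for the starred quantities.

We have $s^{-1}\int_0^sX_+\le\La+s^{-1}\int_\La^\infty f$. So \eqref{XZ} gives,
for some $C_0\ge1$ and all $\La>0$,
\begin{equation}\label{ff}
f(\La)\le f_*(\La),\qquad f_*(C_0\La)\le\frac1\La\int_\La^\infty f\,d\xi .
\end{equation}
Integrating and using $\ga>1$, we obtain
\[
M(\La)\le M_*(\La)\le M_*(C_0\La)\le CM(\La)+C\La^{\ga-1}\int_\La^\infty f\,d\xi .
\]
If either \eqref{S} or $\eqref{S}_*$ holds, the last term is $o(M_*(\La))$ by
\eqref{tail}, and so $M\le M_*\le CM$ for large $\La$. This proves the first
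assertion. With \eqref{ff} and \eqref{tail}, it also shows that \eqref{S} and
$\eqref{S}_*$ are equivalent.

If $Z$ is bounded, both \eqref{cond} and $\eqref{S}_*$ hold. Suppose that $Z$ is
unbounded. For $s=f_*(\La)$ we have $Z(s)=\La$ and
$M_*(\La)=sZ(s)^\ga+\int_s^1Z^\ga$, so \eqref{cond} implies $\eqref{S}_*$.
Conversely, given $s$, take $\La=Z(s)/2$. Then $f_*(\La)\ge s$ and
$M_*(\La)\le sZ(s)^\ga+\int_s^1Z^\ga$, so $\eqref{S}_*$ implies \eqref{cond}.

Finally, $E(t)=\frac t2\int_{2/\sqrt t}^\infty\xi f_*\,d\xi$. If $\ga>2$, the last
assertion follows from \eqref{tail} for $f_*$ with $p=2$. If $\ga\le2$, then
$E(t)=o(t)$ because $Z\in L^2$, while $\Theta(t)\ge ct$ for small $t$.
\end{proof}

The geometric input is an integrated form of \cite[Lemma 2.1]{MS1}.

\begin{lemma}\label{volume}
Let $B=B_R(Re_N)$, let $\kappa_j+\eta<1/R$ for all $j$, and let $W$ be a small
ball centered at $0$. Then $B\cap W\subset G_\eta$ and, as $r\to0^+$,
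\[
V_\eta(r):=|\{x\in B\cap W:d_{G_\eta}(x)<r\}|\sim b_N\Pi_\eta^{-\frac12}r^\ga,
\qquad\Pi_\eta=\prod_{j=1}^{N-1}\Big(\frac1R-\kappa_j-\eta\Big).
\]
\end{lemma}

\begin{proof}
Write $x=(x',x_N)$. Near $0$, $\pa B$ is the graph $x_N=|x'|^2/2R+o(|x'|^2)$, and
$d_{G_\eta}=(1+o(1))(x_N-\frac12\sum(\kappa_j+\eta)x_j^2)$ in $G_\eta$. Hence
$B\cap W\subset G_\eta$, the set in question shrinks to $0$, and its volume is
asymptotic to
\[
\int_{\R^{N-1}}\Big(r-\frac12\sum_j\Big(\frac1R-\kappa_j-\eta\Big)x_j^2\Big)_+dx'
=b_N\Pi_\eta^{-\frac12}r^\ga.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Let $\ep,\eta>0$ be small. We apply Theorem \ref{layer}(ii) to $G_{-\eta}$,
shrinking $W$ if necessary. By Fubini's theorem,
\begin{equation}\label{lower}
\int_Bu\,dx\ge\int_0^1V_{-\eta}\Big(\sqrt t\,\frac{\min\{X,\La\}-\ep}{1+\ep}\Big)ds
-E(Ct)-Ct^N,
\end{equation}
without the term $E(Ct)$ if $\La<\infty$. If $\Pi>0$, we also apply Theorem
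\ref{layer}(i) to $G_\eta$, and Lemma \ref{interior}(i) to the compact set
$\overline B\setminus W\subset\Om$. This gives
\begin{equation}\label{upper}
\int_Bu\,dx\le\int_0^1V_\eta\Big(\sqrt t\,\frac{X+\ep}{1-\ep}\Big)ds+E(Ct).
\end{equation}

\emph{Sufficiency of \eqref{cond}.} Take $\La=\infty$ in \eqref{lower}. By Lemma
\ref{slow}, the error terms in \eqref{lower} and \eqref{upper} are
$o(\Theta(t))$. By Lemma \ref{volume}, for each $\delta>0$ there are $r_0,C>0$
such that, for all $r\in\R$,
\[
\big|V_{\pm\eta}(r)-b_N\Pi_{\pm\eta}^{-\frac12}\min\{r_+,1\}^\ga\big|
\le\delta\min\{r_+,1\}^\ga+C\chi_{\{r>r_0\}}.
\]
The last term contributes at most $Cf(c/\sqrt t)$ to the integrals, and this is
$o(\Theta(t))$ by \eqref{S}. For $\lambda=(1\mp\ep)^{-1}$, Minkowski's inequality
gives
\[
\int_0^1\min\{\lambda\sqrt t\,(X\pm\ep)_+,1\}^\ga ds
=\lambda^\ga t^{\frac\ga2}
\Big\{M\Big(\frac1{\lambda\sqrt t}\Big)^{\frac1\ga}+\ep'\Big\}^\ga,
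\qquad|\ep'|\le\ep .
\]
Recall that $M$ is positive, nondecreasing and slowly varying. We divide
\eqref{lower} and \eqref{upper} by $\Theta(t)$, and let first $t\to0$, then
$\delta\to0$, and then $\ep,\eta\to0$. This proves \eqref{gauge}. If $\Pi=0$, only
\eqref{lower} is needed, since then $\Pi_{-\eta}\to0$.

\emph{Theorem \ref{th1}.} The criterion for $c(\phi,N)<\infty$ is in Lemma
\ref{slow}. If $c(\phi,N)<\infty$, then \eqref{cond} holds and
$t^{-\ga/2}\Theta(t)\to c(\phi,N)$, so \eqref{formula} follows from \eqref{gauge}.
If $c(\phi,N)=\infty$, we use \eqref{lower} with $\La<\infty$:
\[
\liminf_{t\to0^+}t^{-\frac\ga2}\int_Bu\,dx\ge
\frac{b_N\Pi_{-\eta}^{-1/2}}{(1+\ep)^\ga}\int_0^1(\min\{X,\La\}-\ep)_+^\ga\,ds .
\]
The right-hand side tends to $+\infty$ as $\La\to\infty$.

\emph{Necessity of \eqref{cond}.} Take $\Om=\{x_N>0\}$, $u=f(x_N/\sqrt t)$ and
$B=B_R(Re_N)$. Then $\Pi^{1/2}=R^{-(N-1)/2}$ and
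\[
\Pi^{\frac12}\!\int_Bu\,dx=\int_0^1P_R(\sqrt t\,X_+)\,ds,\qquad
P_R(r)=\omega_{N-1}\int_0^r\Big(2\ell-\frac{\ell^2}R\Big)_+^{\frac{N-1}2}d\ell .
\]
The function $P_2-P_1$ is nondecreasing and is positive for $r>0$, and
$P_1(r)\le C\min\{r,1\}^\ga$. If \eqref{gauge} holds with the same function of
time for $R=1$ and $R=2$, then
\[
(P_2-P_1)(1)\,f(t^{-\frac12})\le\int_0^1(P_2-P_1)(\sqrt t\,X_+)\,ds
=o\Big(\int_0^1P_1(\sqrt t\,X_+)\,ds\Big).
\]
The right-hand side is $o(t^{\ga/2}M(t^{-1/2}))$. This is \eqref{S}, and
\eqref{cond} follows from Lemma \ref{slow}.
\end{proof}

\begin{proof}[Proof of Remark \ref{powers}]
If $m\ge1$, $\Phi$ belongs to every $L^p(0,1)$ with $p<\infty$. If $m<1$, then
$|\Phi|=\frac m{1-m}(s^{m-1}-1)$. The two criteria follow. For $m<1$, the function
$q_*=(2m/(1-m^2))^{1/2}s^{(1+m)/2}$ solves the equation in \eqref{q}, with
$q_*(1)>0$ and $q_*'(1)>0$. The uniqueness argument in the Appendix gives
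$q\le q_*$. Then $q_*-q$ is convex and nonnegative and vanishes at $0$, so its
derivative is bounded near $0$. Hence $X=2q_*'+O(1)$ as $s\to0$, and
\[
f(\xi)\sim\Big[\frac{2m(1+m)}{1-m}\Big]^{\frac1{1-m}}\xi^{-\frac2{1-m}}
\quad\mbox{as }\xi\to\infty.
\]
For $m=m_*$ we have $2/(1-m)=\ga$, and the bracket equals $(N-1)(N-3)/(N+1)$.
Inserting this in $\Theta(t)=b_Nt^{\ga/2}M(t^{-1/2})$ gives \eqref{log} up to a
factor $1+o(1)$.
\end{proof}

\section{Short-time asymptotics for degenerate contact}\label{s4}

\begin{proof}[Proof of Theorem \ref{th3}]
We first show that
\begin{equation}\label{Vl}
V(\lambda r)\le2^N\lambda V(r)\qquad(0<\lambda\le1/2,\ 0<r\le R).
\end{equation}
Parametrize a radius of $B$ by the distance $\ell$ from $\pa B$, so that
$d\ge\ell$. The radius can meet $\{d<\lambda r\}$ only where $\ell<\lambda r$. If
it does, its whole portion $\ell<r/2$ lies in $\{d<r\}$, because $d$ is
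$1$-Lipschitz. Integration in polar coordinates gives \eqref{Vl}.

Fix $\bar\xi>0$ with $f(\bar\xi)>0$. Then $I(t)\ge f(\bar\xi)V(\bar\xi\sqrt t)$.
By \eqref{Vl}, for small $\ep$ and $t$,
\begin{equation}\label{small}
V(4\sqrt{\ep t})\le C_1\sqrt\ep\,I(t),
\end{equation}
with $C_1$ independent of $\ep$. Also $V(r)\ge cr^N$ for small $r$, as one sees by
intersecting $B$ with a ball centered at a contact point. Hence $t^N=o(I(t))$.

Cover $\overline B\cap\pa\Om$ by finitely many balls $W$ given by Theorem
\ref{layer}, with $G=\Om$ and $\La=\infty$. The rest of $\overline B$ is a compact
subset of $\Om$. There we use Lemma \ref{interior}(i), and the bound
$f(c/\sqrt t)\le E(8t/c^2)$, which follows from $X_+\le Z$. We obtain
\[
\int_0^1\!V\Big(\sqrt t\,\frac{X-\ep}{1+\ep}\Big)ds-E(Ct)-Ct^N\le\int_Bu\,dx
\le\int_0^1\!V\Big(\sqrt t\,\frac{X+\ep}{1-\ep}\Big)ds+E(Ct).
\]
Where $X>\sqrt\ep$, we have $X+\ep\le(1+\sqrt\ep)X$ and $X-\ep\ge(1-\sqrt\ep)X$.
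Where $X\le\sqrt\ep$, we use \eqref{small}. Thus the integral on the right is at
most $(1+C_1\sqrt\ep)I(t/(1-\sqrt\ep)^2)$, and the one on the left is at least
$(1-C_1\sqrt\ep)I(t(1-\sqrt\ep)^2/(1+\ep)^2)$. Since $\ep$ is arbitrary and $I$ is
nondecreasing, \eqref{two} follows.

If $\pa\Om$ is twice differentiable at a contact point, then $d\le d_{G_{-1}}$
near that point. Lemma \ref{volume} gives $V(r)\ge c\min\{r,1\}^\ga$ for $r>0$,
and so $I(t)\ge c\,\Theta(t)$. Under \eqref{cond}, Lemma \ref{slow} then shows
that $E(Ct)=o(I(t/2))$, and these terms can be absorbed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $V$ is bounded and $k\ge0$, we have $V(\lambda r)\le C(1+\lambda)^\beta V(r)$
for all $\lambda>0$ and all small $r$. By \eqref{XZ}, $X_+\in L^\beta$. Dominated
convergence gives $I(t)/V(\sqrt t)\to\int_0^1X_+^\beta ds$. If $\beta\ge2$, then
$E(t)\le t^{\beta/2}\int_{\{t|\Phi|>1\}}|\Phi|^{\beta/2}ds$. If $\beta<2$, then
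$E(t)\le t\phi(1)$. In both cases $E(t)=o(t^{\beta/2})$, and \eqref{two} gives the
limit.

If $\pa\Om$ is analytic near the contact set, the sets $\{x\in B:d(x)<r\}$, for
small $r$, form a bounded, globally subanalytic family. By \cite{CLR}, the volume
of the members of such a family is a polynomial in globally subanalytic functions
of the parameter and in their logarithms. Subanalytic functions of one variable
have Puiseux expansions, so $V$ has the stated form. Finally,
$cr^\ga\le V(r)\le Cr$ gives $1\le\beta\le\ga$.
\end{proof}

One might expect that $\int_Bu\,dx\sim I(t)$ whenever $E$ is negligible. This is
false.

\begin{example}\label{ex}
Consider problem \eqref{D} for the Stefan law $\phi(s)=(s-\frac12)_+$, for which
$E(t)=0$ for small $t$. For $N\ge5$ there are a uniformly convex $C^2$ domain
$\Om$ and a ball $B$, touching $\pa\Om$ at one point only, such that
\[
\limsup_{t\to0^+}\frac1{I(t)}\int_Bu(x,t)\,dx=+\infty .
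\]
\end{example}

\begin{proof}
Here $X$ equals a constant $\xi_0>0$ on $(0,\frac12]$, and
$I(t)\le V(\xi_0\sqrt t)$. On $[0,\xi_0]$ the function $v=\phi(f)$ solves
$v''+\frac12\xi v'=0$, with $v(0)=\frac12$, $v(\xi_0)=0$ and
$v'\le v'(\xi_0)=-\xi_0/4$.

Let $\Om$ be bounded, uniformly convex and of class $C^2$, so that $\Delta d$ is
bounded above by a negative constant near $\pa\Om$. For $0<\nu<1$ put
$\ell=\sqrt t+\nu t$ and $\zeta=d/\ell$, and define
\[
w=\tfrac12+v(\zeta)+\nu\sqrt t\,\zeta(\xi_0-\zeta)\ \mbox{ if }\zeta<\xi_0,\qquad
w=0\ \mbox{ otherwise}.
\]
For small $t$, $w$ decreases from $1$ to $\frac12$ on $0\le\zeta<\xi_0$. There a
direct computation gives $\pa_tw-\Delta\phi(w)\le(C\nu-c)t^{-1/2}$, with $C$ and
$c$ independent of $\nu$. We fix $\nu<c/C$. On the front $\zeta=\xi_0$, the
singular part of $\pa_tw-\Delta\phi(w)$ has surface density
\[
\frac{\xi_0}{4\ell}\big(2\ell\ell'-1-4\nu\sqrt t\big)
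=\frac{\xi_0}{4\ell}\big(2\nu^2t-\nu\sqrt t\big),
\]
which is negative for small $t$. We apply Theorem \ref{kato} with $h=w-u$. The
extension of $Y$ by zero is nonnegative, subharmonic and compactly supported, so
it vanishes. Hence $u\ge w$, and for small $t$
\[
\int_Bu\,dx\ge\tfrac12V(\xi_0\sqrt t+\xi_0\nu t).
\]

It remains to find $\Om$ and $r_k\to0$ such that $V(r_k+cr_k^2)/V(r_k)\to\infty$
for every $c>0$. Let $B=B_1(0)$ and let $\vartheta(x)$ be the angle between $x$
and $e_N$. Take a smooth nondecreasing $\psi$ with $\psi=0$ on $[0,\frac12]$ and
$\psi=1$ on $[1,\infty)$. With $a_1>0$ small and $a_{k+1}=a_k^N$, set
\[
\Om=\{|x|<1+P(\vartheta(x))\},\qquad
P(\vartheta)=\sum_{j\ge1}a_j^3\,\psi(\vartheta/a_j),\qquad r_k=\sum_{j\ge k}a_j^3 .
\]
The $j$-th term has $C^2$ norm $O(a_j)$ on the sphere. So $\Om$ is uniformly
convex and of class $C^2$, and $\overline B\cap\pa\Om=\{e_N\}$. Since $P\ge r_k$
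for $\vartheta\ge a_k$, we have $V(r_k)\le Cr_ka_k^{N-1}\le Ca_k^{N+2}$. Since
$P\le r_k$ for $\vartheta\le a_{k-1}/2$, we have
$V(r_k+cr_k^2)\ge c'r_k^2a_{k-1}^{N-1}\ge c'a_k^{7-1/N}$. The ratio tends to
infinity when $N\ge5$.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix}

\begin{proof}[Existence and uniqueness for \eqref{q}]
Let $K(s,\sigma)=\min\{s,\sigma\}$ for problem \eqref{D}, and
$K(s,\sigma)=\min\{s,\sigma\}-s\sigma$ for problem \eqref{C}. By Schauder's
theorem, there is a continuous $q_n\ge0$ with
\[
q_n(s)=\int_0^1\frac{K(s,\sigma)\,d\phi(\sigma)}{2(q_n(\sigma)+1/n)}.
\]
It is concave, and $\int_0^1(q_n')^2=-\int_0^1q_nq_n''\le\phi(1)/2$. So a
subsequence converges uniformly to a concave $q$. The uniform upper bound gives
$q_n(\frac12)\ge c\int_0^1K(\frac12,\sigma)\,d\phi>0$. Hence $q>0$ in $(0,1)$, and
the equation passes to the limit. As $d\phi$ has no atoms, $q\in C^1((0,1))$. For
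problem \eqref{D}, $q$ is nondecreasing and $2q'(s)=\int_s^1d\phi/q$, so
$q'(1^-)=0$.

Suppose that two solutions satisfy $q_1>q_2$ on a maximal interval $(a,b)$. Then
$q_1-q_2$ is convex there and vanishes at $a$. So it has a positive value and a
positive slope at $b$. This forces $b=1$ and contradicts the condition at $s=1$.
\end{proof}

\begin{proof}[Proof of \eqref{XZ}]
Let $\{X>0\}=(0,s_*)$, so that $X(s_*^-)=0$, and put
$\bar X(s)=s^{-1}\int_0^sX_+$. For $s\le\sigma<s_*$ we have
$X(\sigma)\le2q(\sigma)/\sigma\le\bar X(s)$. Since $d\phi=-q\,dX$, it follows that
\[
\frac14X(s)^2\le\int_s^{s_*}\frac{d\phi(\sigma)}\sigma\le\frac12\bar X(s)^2
\qquad(0<s<s_*).
\]
Thus $\frac14X_+^2\le|\Phi|\le\frac12\bar X^2+|\Phi(s_*)|$ on $(0,1)$. It remains
to note that $\bar X\ge\bar X(1)>0$.
\end{proof}

\begin{proof}[Proof of \eqref{Lp}]
The function $\tilde X$ is continuous and nonincreasing. The measure $-d\tilde X$
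is the image under $F$ of Lebesgue measure on $(\xi_1,\xi_0)$, and
$\tilde X(F(\xi))=\xi$ there. Therefore
\[
v(\xi)=\int_{\{\tilde X>\xi\}}J\,(-d\tilde X)
=\int_\xi^\infty J(F(\zeta))\,\chi_{(\xi_1,\xi_0)}(\zeta)\,d\zeta .
\]
So $v$ is Lipschitz and, almost everywhere,
\[
-v'(\xi)=\int_0^{s_1}J'(s)\chi_{\{\xi<\tilde X(s)\}}\,ds
+J(0)\chi_{\{\xi<\xi_0\}}-J(s_1)\chi_{\{\xi<\xi_1\}} .
\]
We differentiate this identity and use
$-F'=\int_0^{s_1}\delta_{\tilde X(s)}\,ds$.
\end{proof}

The last result is a time-integrated Kato inequality. Its proof is a local variant
of the classical duality method, which is used for comparison principles in
\cite{BKP}, \cite[Theorem A.1]{MS3} and \cite{V}.

\begin{theorem}\label{kato}
Let $U\subset\R^N$ be open, and let $h$ and $g$ be bounded measurable functions on
$U\times[0,T]$ with $hg\ge0$. Suppose that $t\mapsto h(\cdot,t)$ is weakly-$*$
continuous, that $h(\cdot,0)\le0$, and that $\pa_th\le\Delta g$ in the sense of
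distributions. Then $Y=\int_0^Tg_+\,dt$ satisfies
\begin{equation}\label{K}
\Delta Y\ge h_+(\cdot,T)\quad\mbox{in }\mathcal D'(U).
\end{equation}
Suppose further that $U=U'\cap\Om$ with $U'$ open, and that $Y$ has essential
limit $0$ at all points of $U'\cap\pa\Om$ outside a polar set. Then \eqref{K}
holds in $U'$ for the extensions of $Y$ and $h_+$ by zero.
\end{theorem}

\begin{proof}
Let $D=B_r(x)$ with $\overline D\subset U$, and let $Q=D\times(0,T)$. Put
$\tau_r(y)=(r^2-|y|^2)_+/2N$ and $\tau=\tau_r(\cdot-x)$. Take
$\psi_T\in C_0^\infty(D)$ with $0\le\psi_T\le\tau$, $S\in C_0^\infty(Q)$ with
$0\le S\le1$, and a positive $a\in C^\infty(\overline Q)$. Let
$\psi\in C^\infty(\overline Q)$ solve
\[
\pa_t\psi+a(\Delta\psi+S)=0\ \mbox{ in }Q,\qquad
\psi=0\ \mbox{ on }\pa D\times[0,T],\qquad\psi(\cdot,T)=\psi_T .
\]
Since $\Delta\tau=-1$ in $D$, the maximum principle gives $0\le\psi\le\tau$. Hence
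the outer normal derivative satisfies $0\le-\pa_\nu\psi\le r/N$ on $\pa D$.
Multiplying the equation by $\Delta\psi+S$, we get
\[
\iint_Qa(\Delta\psi+S)^2\le\frac12\int_D|\nabla\psi_T|^2+\iint_Q\tau|\pa_tS|=:C_2^2,
\]
and $C_2$ does not depend on $a$.

Let a superscript $\delta$ denote mollification in space. We multiply
$\pa_th^\delta\le\Delta g^\delta$ by $\psi$ and integrate by parts:
\[
\int_Dh^\delta(\cdot,T)\psi_T+\iint_Qg^\delta S
\le\iint_Q(g^\delta-ah^\delta)(\Delta\psi+S)+\frac rN\int_{\pa D}Y^\delta .
\]
Fix $r$. For almost every $x$, almost every point of $\pa D$ is a Lebesgue point
of $Y$. For such $x$, letting $\delta\to0$ gives
\begin{equation}\label{dual}
\int_Dh(\cdot,T)\psi_T+\iint_QgS
\le C_2\Big(\iint_Q\frac{(g-ah)^2}a\Big)^{\frac12}+\frac rN\int_{\pa D}Y .
\end{equation}
By approximation, \eqref{dual} holds for every measurable $a$ lying between two
positive constants. Take $a=(|g|+\ep)/(|h|+\ep)$. Since $hg\ge0$,
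\[
\frac{(g-ah)^2}a=\frac{\ep^2(|g|-|h|)^2}{(|g|+\ep)(|h|+\ep)}\le\ep\max\{|g|,|h|\}.
\]
We let $\ep\to0$ and take the supremum over $\psi_T$ and $S$. This yields
\[
\int_Dh_+(\cdot,T)\,\tau\le\frac rN\int_{\pa D}Y-\int_DY,
\]
that is, $h_+(\cdot,T)*\tau_r\le\Delta(Y*\tau_r)$ almost everywhere. Dividing by
$\int\tau_r$ and letting $r\to0$ proves \eqref{K}.

For the last assertion we may assume that $U'$ is bounded. By \eqref{K}, $Y$ has a
subharmonic representative in $U$. Let $p<0$ be a locally integrable subharmonic
function in $U'$ which equals $-\infty$ on the polar set. Then $(Y+p/n)_+$ tends
to $0$ at every point of $U'\cap\pa\Om$, so its extension by zero is subharmonic
in $U'$. Letting $n\to\infty$, we find that the Laplacian of the extension of $Y$
is a nonnegative measure in $U'$. By \eqref{K}, this measure dominates
$h_+(\cdot,T)\chi_U$.
\end{proof}

\end{document}
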